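\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tX}{\widetilde{X}}

\title[Blowups of weighted projective planes at several points]{Cox rings of weighted projective planes blown up at several points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
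We show that the blowup of $\PP(a,b,c)$ at $r$ very general points has a finitely generated Cox ring if $r<(a+b+c)^2/abc$, and does not if $r\geq (a+b+c)^2/abc+3$. More generally, for every log del Pezzo surface and every projective toric surface, the number of very general points at which finite generation is lost equals the anticanonical volume up to an absolute additive constant.
\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\CC$, and the weights $a,b,c$ of a weighted projective plane are pairwise coprime. The blowup of $\PP^2$ at $r$ very general points has a finitely generated Cox ring exactly when $r\leq 8$; the negative half of this statement goes back to Nagata \cite{Nagata}. Mukai \cite{Mukai} and Castravet and Tevelev \cite{CT06} found the corresponding bound for $\PP^n$.

For $\PP(a,b,c)$, even the blowup at one point is hard to understand. Cutkosky \cite{Cutkosky} proved that its Cox ring is finitely generated when the anticanonical degree
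\[ v=K_{\PP(a,b,c)}^2=\frac{(a+b+c)^2}{abc} \]
is greater than $1$. Goto, Nishida and Watanabe \cite{GNW} found the first triples for which finite generation fails, and Castravet and Tevelev \cite{CT15} applied them to $\overline{M}_{0,n}$. Gonz\'alez and Karu \cite{GK} found many more; see also \cite{GGK,HKL}. These proofs of non-finite generation start from an explicit negative curve. For many triples, such as $(9,10,13)$, no such curve is known \cite{KM}.

We consider any number of points, and prove that Cutkosky's condition gives the right answer up to a bounded error, for all triples. Write $\Bl_rX$ for the blowup of a surface $X$ at $r$ very general points.

\begin{theorem}\label{thm-wpp}
The Cox ring of $\Bl_r\PP(a,b,c)$ is finitely generated if $r<v$, and is not finitely generated if $r\geq v+3$. If $v\leq 1/2$, then it is not finitely generated for any $r\geq 3$.
\end{theorem}

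The positive statement is a direct consequence of the theorem of Testa, V\'arilly-Alvarado and Velasco \cite{TVV} that a smooth projective rational surface with big anticanonical class has a finitely generated Cox ring. The negative statements are the contribution of this paper. For each triple they leave at most three values of $r$ undecided. In particular, we do not settle the case $r=1$, $v\leq 1$, where both answers occur.

Recall that the Cox ring of a normal $\QQ$-factorial projective surface $Y$ with finitely generated class group is the sum of the spaces $H^0(Y,\cO_Y(D))$, where $D$ runs over a lattice of divisors spanning $\Cl(Y)\otimes\QQ$. When we say that $Y$ has a finitely generated Cox ring, we include the condition on $\Cl(Y)$. Such a surface is a Mori dream space \cite[Proposition 2.9]{HK}. Its effective cone is spanned by finitely many irreducible curves, and every nef $\QQ$-divisor on it is semiample. Finite generation passes to normal $\QQ$-factorial projective images of $Y$ \cite{Okawa}, hence from $\Bl_{r+1}X$ to $\Bl_rX$.

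Theorem~\ref{thm-wpp} comes from a result about log del Pezzo surfaces, that is, projective surfaces with quotient singularities and ample anticanonical class.

\begin{theorem}\label{thm-dp}
Let $X$ be a log del Pezzo surface, let $r\geq 3$, and suppose that $\Bl_rX$ has a finitely generated Cox ring. Then
\[ K_X^2>\frac{(r-3)^2}{r-1}>r-5. \]
If $X$ has at most three singular points, then
\[ K_X^2>\frac{(r-2)^2}{r-1}>r-3. \]
\end{theorem}

Log del Pezzo surfaces form an unbounded family, and the bounds are independent of the Picard number and of the types of the singularities. For comparison, the recent preprint \cite{OpenAI} shows that the multipoint Seshadri constants of a smooth polarized surface are maximal for all large $r$. This also rules out finite generation, but only beyond a threshold depending on the polarized surface.

If $a,b,c$ lie between $B^{2/3}$ and $B$, then $v\leq 9B^{-1/3}$. So $v$ is small for almost all triples, and three points destroy finite generation for a set of triples of density one. Two points are often enough. As in \cite{GK}, a \emph{relation} is a triple $(e,f,-g)$ with $e,f,g>0$, $\gcd(e,f,g)=1$ and $ae+bf=cg$, and its \emph{width} is $w=g^2c/ab$.

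\begin{theorem}\label{thm-two}
The Cox ring of $\Bl_2\PP(a,b,c)$ is not finitely generated in either of the following cases:
\begin{enumerate}
\item Some ordering of $a,b,c$ has a relation with $w\leq 1/2$.
\item No ordering of $a,b,c$ has a relation with $w<1$, and $v\leq 1/64$.
\end{enumerate}
\end{theorem}

\begin{example}
The ideal of the curve $(t^a,t^b,t^{a+b})$ is a complete intersection, so $\Bl_1\PP(a,b,a+b)$ has a finitely generated Cox ring. The relation $(1,1,-1)$ has width $w=1/a+1/b$, and $v=4w$. Since $v$ can be arbitrarily small, the constant $3$ in the bound $r\geq v+3$ cannot be replaced by any number less than $1$. By Theorems~\ref{thm-wpp} and~\ref{thm-two}, the Cox ring of $\Bl_2\PP(a,b,a+b)$ is finitely generated if and only if $1/a+1/b>1/2$.
\end{example}

\begin{example}
For $\PP(9,10,13)$ we have $v=1024/1170$. Its blowup at four very general points does not have a finitely generated Cox ring.
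\end{example}

The method also applies to surfaces whose anticanonical class is not ample.

\begin{theorem}\label{thm-other}
\begin{enumerate}
\item Let $X$ be a projective toric surface with primitive ray generators $u_i$, and let $v$ be twice the area of the polygon
\[ \Delta=\{x\in\RR^2 : \langle x,u_i\rangle\geq -1 \text{ for all } i\}. \]
The Cox ring of $\Bl_rX$ is finitely generated if $r<v$, and is not finitely generated if $r\geq v+5$.
\item A smooth projective surface $X$ for which $\Bl_2X$ has a finitely generated Cox ring is rational.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm-dp} does not need to find any negative curve. Finite generation cuts out the last point by two curves. A residue computation then forces the curves computing the Seshadri constant at the remaining points to be rational, and to form a forest together with the exceptional curves of the singularities. This step is a version with poles of Mumford's argument relating zero-cycles and $2$-forms \cite{Mumford}, and it leads to Artin's condition for rational singularities \cite{Artin}. We then bound the Seshadri constant of $-K_X$ by permuting the points and using an inequality of Ein--Lazarsfeld \cite{EL} and Xu \cite{Xu}.

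\section{Proof of Theorem~\ref{thm-dp}}\label{sec-dp}

We begin in a generality that will also serve in the later sections. Let $X$ be a projective surface with quotient singularities, $A$ an ample $\QQ$-divisor on $X$, and $s\geq 1$. Assume that $\Bl_{s+1}X$ has a finitely generated Cox ring.

Let $\tX\to X$ be the minimal resolution, and let $k_0\subset\CC$ be a countable algebraically closed field over which it is defined. Since $\Cl(X)$ is finitely generated, $H^1(\tX,\cO_{\tX})=0$, and so every line bundle on $\tX$ is defined over $k_0$. A point of a variety is \emph{generic} over a subfield of $\CC$ if it lies on no proper closed subvariety defined over that subfield. By very general points $p_1,\ldots,p_{s+1}$ we mean a point of $X^{s+1}$ that is generic over $k_0$.

Let $S$ and $\tS$ be the blowups of $X$ and $\tX$ at $p_1,\ldots,p_s$, with exceptional curves $E_1,\ldots,E_s$. Let $R_j$ be the exceptional curves of $\tS\to S$. We use the same letter for a divisor class and its pullbacks. The surface $S$ is defined over the algebraic closure of $k_0(p_1,\ldots,p_s)$, and the last point $q=p_{s+1}$ is generic over this field.

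Let $\varepsilon>0$ be the largest number for which
\[ D=A-\varepsilon(E_1+\cdots+E_s) \]
is nef. Because $S$ has a finitely generated Cox ring, $\varepsilon$ is rational, $D$ is semiample, and some irreducible curve $\Gamma$ satisfies $D\cdot\Gamma=0$ and $\Gamma\cdot\sum E_i>0$. There are two cases.

\subsection*{The case $D^2=0$}
Here $D$ defines a fibration of $S$ over a curve. By Lemma~\ref{lem-fiber} below, its general fiber $F$ is rational, so $K_S\cdot F=-2$. If $A=-K_X$, then
\[ \varepsilon\sum_i E_i\cdot F=A\cdot F=2+\sum_i E_i\cdot F. \]
Hence $\varepsilon>1$ and
\begin{equation}\label{eq-fibered}
K_X^2=s\varepsilon^2>s.
\end{equation}

\subsection*{The case $D^2>0$}
Call an irreducible curve on $\tS$ \emph{null} if it is orthogonal to $D$. The $R_j$ are null, and so is the strict transform of $\Gamma$, which we again denote by $\Gamma$. Put
\[ m_i=\Gamma\cdot E_i,\qquad M=\sum_i m_i,\qquad N=-\Gamma^2,\qquad \ell=\sum_j\Gamma\cdot R_j. \]
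The $E_i$ are not null, so $m_i\geq 0$. Also $M>0$, and $N\geq 1$ by the Hodge index theorem.

Lemma~\ref{lem-residue} below shows that $\chi(\cO_Z)\geq 1$ for every nonzero effective divisor $Z$ supported on null curves. Together with the formula
\[ \chi(\cO_{Z+Z'})=\chi(\cO_Z)+\chi(\cO_{Z'})-Z\cdot Z', \]
this has the following consequences.
\begin{enumerate}
\item[(a)] Every null curve has arithmetic genus $0$, so it is smooth and rational.
\item[(b)] Join distinct null curves $C,C'$ by $C\cdot C'$ edges. The resulting graph is a forest, since the sum $Z$ of the curves in a cycle would have $\chi(\cO_Z)\leq 0$. In particular, $\Gamma$ has intersection number at most $1$ with the exceptional locus over each singular point, as this locus is connected. Thus $\ell$ is at most the number of singular points of $X$.
\item[(c)] We have $\ell\leq N+1$. Indeed, the $\ell$ curves $R_j$ that meet $\Gamma$ are pairwise disjoint by (b). If $Z$ is their sum plus $2\Gamma$, then $\chi(\cO_Z)=2+N-\ell$.
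\end{enumerate}
Moreover, Lemma~\ref{lem-xu} applied to the point $p_i$ gives
\begin{equation}\label{eq-xu}
N\leq\max(1,m_i-1)\qquad\text{whenever } m_i\geq 1.
\end{equation}

Now let $X$ be a log del Pezzo surface, $A=-K_X$ and $s=r-1\geq 2$. If $D^2=0$, the theorem follows from \eqref{eq-fibered}, so assume $D^2>0$. Since the singularities are quotient singularities,
\[ K_{\tS}=-A+\sum_iE_i-\sum_ja_jR_j,\qquad 0\leq a_j<1. \]
By (a) and adjunction, $K_{\tS}\cdot\Gamma=N-2$. Therefore
\begin{equation}\label{eq-eps}
\varepsilon=\frac{A\cdot\Gamma}{M}\geq 1-\frac{d}{M},\qquad\text{where } d=N-2+\ell.
\end{equation}
We claim that $d\leq 2M/s$, and that $d\leq M/s$ if $X$ has at most three singular points.

Suppose first that all $m_i$ are equal to $m=M/s$. If $m=1$, then $N=1$ by \eqref{eq-xu} and $\ell\leq 2$ by (c), so $d\leq m$. If $m\geq 2$, then $N\leq m-1$, and (c) gives $d\leq 2N-1<2m$. With at most three singular points we have $\ell\leq 3$, so $d\leq N+1\leq m$.

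Suppose next that the $m_i$ are not all equal, and number the points so that $m_1$ is the smallest and $m_2$ the largest. There is an automorphism of $\CC$ over $k_0$ that exchanges $p_1,p_2$ and fixes $p_3,\ldots,p_s$. Apply it to the equation of the image of $\Gamma$ in $\tX$. The result is an irreducible curve in the same linear system, with the multiplicities at $p_1$ and $p_2$ exchanged. Its strict transform
\[ \Gamma'\sim\Gamma+(m_1-m_2)(E_1-E_2) \]
is a null curve different from $\Gamma$, and it meets the same curves $R_j$ as $\Gamma$. Two such curves $R_j$ would form a cycle with $\Gamma$ and $\Gamma'$. Hence $\ell\leq 1$ and $d\leq N-1$. If $m_1\geq 1$, then \eqref{eq-xu} gives $d<m_1\leq M/s$. If $m_1=0$, then by (b)
\[ 1\geq\Gamma\cdot\Gamma'=m_2^2-N. \]
By \eqref{eq-xu} this forces $m_2=N=1$, so $d\leq 0$. The claim is proved.

It follows from \eqref{eq-eps} that $\varepsilon\geq 1-2/s\geq 0$, and that $\varepsilon\geq 1-1/s$ when there are at most three singular points. The inequality $D^2>0$ says that $K_X^2>s\varepsilon^2$. Substituting $s=r-1$ gives the theorem. \qed

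\medskip

It remains to prove the three lemmas used above. In all of them $k\subset\CC$ is a countable algebraically closed field. We first explain how to differentiate a section with respect to a generic point.

\begin{lemma}\label{lem-diff}
Let $V$ be a smooth projective surface defined over $k$, and let $q\in V$ be generic over $k$. There are local coordinates $x,y$ at $q$, and additive operators $\delta_1,\delta_2$ on $H^0(V,L)$ for every line bundle $L$ defined over $k$, with the following property. Trivialize $L$ near $q$ over $k$, and let $f\in H^0(V,L)$ have multiplicity $m\geq 1$ at $q$, with leading form $F(x,y)$. Then
\[ \delta_1f\equiv-\partial_xF,\qquad \delta_2f\equiv-\partial_yF \pmod{\fm_q^m}. \]
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be a transcendence basis of $k(V)$ over $k$. As $q$ is generic, $x=u_1-u_1(q)$ and $y=u_2-u_2(q)$ are local coordinates at $q$, and the numbers $u_1(q),u_2(q)$ are algebraically independent over $k$. Choose $k$-derivations $\delta_1,\delta_2$ of $\CC$ such that $\delta_i(u_j(q))$ is $1$ for $i=j$ and $0$ otherwise. They act on
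\[ H^0(V,L)=H^0(V_k,L)\otimes_k\CC \]
through the second factor. In the same way they act as derivations on the coordinate ring of an affine neighborhood of $q$ defined over $k$, hence on $\cO_{V,q}$. The two actions agree under the trivialization. We have $\delta_1x=\delta_2y=-1$ and $\delta_1y=\delta_2x=0$. Now apply the Leibniz rule to $f=F(x,y)+h$, where $h\in\fm_q^{m+1}$. The derivative of $h$ lies in $\fm_q^m$, as do the terms obtained by differentiating the coefficients of $F$.
\end{proof}

\begin{lemma}\label{lem-residue}
Let $S$ be a projective surface with quotient singularities whose minimal resolution $\tS\to S$ is defined over $k$. Let $q\in S$ be generic over $k$, and suppose that the blowup of $S$ at $q$ has a finitely generated Cox ring. Let $D$ be a nef and big $\QQ$-divisor on $S$, and let $Z\neq 0$ be an effective divisor on $\tS$ with $D\cdot Z=0$. Then $H^0(\tS,K_{\tS}+Z)=0$ and $\chi(\cO_Z)\geq 1$.
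\end{lemma}

\begin{proof}
As before, $H^1(\tS,\cO_{\tS})=0$ and all line bundles on $\tS$ are defined over $k$. Each component of $Z$ has negative self-intersection, so it is the only member of its linear system. Hence $Z$ is defined over $k$, and $q\notin Z$.

Let $E$ be the exceptional curve over $q$, and let $t$ be the largest number for which $P=D-tE$ is nef. On $\tS$ we can write $D$, up to $\QQ$-linear equivalence, as the sum of an ample $\QQ$-divisor and an effective $\QQ$-divisor defined over $k$. The latter misses $q$, so $t>0$. By finite generation, $t$ is rational, $P$ is semiample, and there is an irreducible curve $C_1$ with $P\cdot C_1=0$ and $m=C_1\cdot E>0$.

On the blowup of $\tS$ at $q$, let $C_2$ be a general member of a base point free multiple of $P$. It does not contain $E$, and $n=C_2\cdot E>0$. It is disjoint from $Z$ and from the strict transform of $C_1$, because their components are orthogonal to $P$. Let $f$ and $g$ be sections of line bundles on $\tS$ defining the images of $C_1$ and $C_2$. Then:
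\begin{itemize}
\item $q$ is the only common zero of $f$ and $g$, and $g$ has no zero on $Z$;
\item the leading forms $F$ and $G$ of $f$ and $g$ at $q$ have degrees $m$ and $n$, and have no common factor.
\end{itemize}

Suppose that $H^0(\tS,K_{\tS}+Z)\neq 0$, and let $\eta$ be a nonzero element defined over $k$. Since $q$ is generic, $\eta=h\,dx\wedge dy$ near $q$, with $h(q)\neq 0$. Consider the rational $2$-form
\[ \omega=\frac{\delta_1f\,\delta_2g-\delta_2f\,\delta_1g}{fg}\,\eta. \]
Its poles are bounded by the sum of the two effective divisors $Z+\operatorname{div}(f)$ and $\operatorname{div}(g)$. The global residue theorem \cite[Chapter 5, Section 1]{GH} says that the local residues of such a form, at the finitely many intersection points of the two divisors, add up to zero. Here $q$ is the only intersection point, so $\Res_q\omega=0$.

We now compute this residue directly. The ideal $(F,G)$ contains all forms of degree $m+n-1$, so $\fm_q^{m+n-1}\subset(f,g)$ by Nakayama's lemma. By Lemma~\ref{lem-diff}, modulo $\fm_q^{m+n-1}$ we have
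\begin{align*}
\delta_1f\,\delta_2g-\delta_2f\,\delta_1g&\equiv\partial_xF\,\partial_yG-\partial_yF\,\partial_xG\\
&\equiv\partial_xf\,\partial_yg-\partial_yf\,\partial_xg,
\end{align*}
and these elements lie in $\fm_q^{m+n-2}$. The local residue depends only on the numerator modulo $(f,g)$. Therefore
\[ \Res_q\omega=h(q)\,\Res_q\frac{df\wedge dg}{fg}=h(q)\,mn\neq 0, \]
since the residue of $df\wedge dg/fg$ is the local intersection number. This contradiction proves the first assertion.

Finally, $H^1(Z,\cO_Z)$ injects into $H^2(\tS,\cO_{\tS}(-Z))$, which is dual to $H^0(\tS,K_{\tS}+Z)=0$. Hence $\chi(\cO_Z)=h^0(Z,\cO_Z)\geq 1$.
\end{proof}

\begin{lemma}\label{lem-fiber}
Let $S$ and $q$ be as in Lemma~\ref{lem-residue}. If $\varphi$ is a morphism from $S$ onto a smooth curve, with connected fibers, then its general fiber is rational.
\end{lemma}

\begin{proof}
The morphism $\varphi$ is given by a complete linear system, so it is defined over $k$. The fiber $F$ through $q$ is smooth, lies in the smooth locus of $S$, and is defined over the algebraic closure $k'$ of $k(\varphi(q))$. The point $q$ is not defined over $k'$, because $k'$ has transcendence degree $1$ over $k$.

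Let $H$ be an ample Cartier divisor on $S$ defined over $k$, and put $d=H\cdot F$. On the blowup at $q$, the strict transform $F-E$ has self-intersection $-1$. The divisor $H+d(F-E)$ is orthogonal to it and is nef, hence semiample. Restricting to $F-E$, we find $nd\,q\sim nH|_F$ for some $n>0$. If $F$ had positive genus, only finitely many points of $F$ would satisfy this linear equivalence, and they would all be defined over $k'$. So $F$ is rational.
\end{proof}

The last lemma is the inequality of \cite{EL,Xu}, in the form that we need.

\begin{lemma}\label{lem-xu}
Let $V$ and $q$ be as in Lemma~\ref{lem-diff}, with $H^1(V,\cO_V)=0$. Let $\Gamma$ be an irreducible curve on the blowup of $V$ at $q$, with $m=\Gamma\cdot E\geq 1$. Then $-\Gamma^2\leq\max(1,m-1)$.
\end{lemma}

\begin{proof}
Let $f$ define the image of $\Gamma$ in $V$, with leading form $F$ at $q$. Choose $\alpha,\beta\in\CC$ with $F'=\alpha\,\partial_xF+\beta\,\partial_yF\neq 0$. The section $\alpha\,\delta_1f+\beta\,\delta_2f$ belongs to the same line bundle as $f$ and has multiplicity exactly $m-1$ at $q$. So the strict transform $\Gamma'$ of its divisor has class $\Gamma+E$ and does not contain $\Gamma$. Hence $\Gamma^2+m=\Gamma\cdot\Gamma'\geq 0$.

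When $m\geq 2$, we can arrange that $F$ and $F'$ have a common root. If $F$ is a power of a linear form, this is automatic. Otherwise $F'\neq 0$ for all $(\alpha,\beta)\neq(0,0)$, and we take $(\alpha,\beta)$ to be a root of $F$. By Euler's formula it is also a root of $F'$. Then $\Gamma$ and $\Gamma'$ meet on $E$, so $\Gamma^2+m\geq 1$.
\end{proof}

\section{Proof of Theorem~\ref{thm-two}}

Let $X=\PP(a,b,c)$, with torus $T$, and suppose that $\Bl_2X$ has a finitely generated Cox ring. A relation $(e,f,-g)$ gives the curve $x^ey^f=z^g$ in $X$, of self-intersection $w$. It is the closure of a one-dimensional subtorus, whose two ends lie at torus-fixed points.

\subsection*{Case (1)}
Let $H$ be the class of this curve, and let $C_1,C_2\subset\Bl_2X$ be the strict transforms of its translates through $p_1,p_2$. Then $C_i$ has class $H-E_i$. The class
\[ H-w(E_1+E_2)=w(C_1+C_2)+(1-2w)H \]
is orthogonal to $C_1$ and $C_2$. Since $w\leq 1/2$, it is nef, and hence semiample. Some multiple of it therefore has a section $h$ with no zero on $C_1\cup C_2$.

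Choose coordinates $\xi,\zeta$ on $T$ in which the subtorus is $\zeta=1$, and write $p_i=(\xi_i,\zeta_i)$. We regard $h$ as a Laurent polynomial supported in the triangle of a multiple of $H$. The two fixed points on the curves $C_i$ correspond to the unique leftmost and the unique rightmost vertex of this triangle. As $h$ does not vanish at these points, both vertices occur in $h$. Dividing by the term at the left vertex, we get
\[ h=1+\cdots+\gamma\,\xi^W\zeta^V,\qquad \gamma\neq 0,\quad W>0, \]
where the omitted terms have $\xi$-degree strictly between $0$ and $W$. The only root of $h(\xi,\zeta_i)$ is $\xi_i$, so $h(\xi,\zeta_i)=(1-\xi/\xi_i)^W$. Comparing leading coefficients gives
\[ \xi_1^W\zeta_1^V=(-1)^W/\gamma=\xi_2^W\zeta_2^V. \]
This is impossible for very general $p_1,p_2$.

\subsection*{Case (2)}
Assume $v\leq 1/64$. We will produce a relation with $w<1$. Apply the construction of Section~\ref{sec-dp} with $s=1$ and $A=-K_X$. By \eqref{eq-fibered} we are in the case $D^2>0$, so we have a smooth rational curve $\Gamma\subset\tS$ satisfying (a), (b) and (c). Let $C$ be its image in $X$, and put $m=m_1$. The strict transform of $C$ in $S$ is orthogonal to $D$, so $C^2<m^2$. Since $X$ has Picard number $1$,
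\begin{equation}\label{eq-v}
v=\frac{(K_X\cdot C)^2}{C^2}>\frac{(K_X\cdot C)^2}{m^2}.
\end{equation}

Let $n'$ be the number of branches of $C$ at points outside $T$. The orders of the characters of $T$ along such a branch define a nonzero lattice vector $\nu$. Write $|\nu|$ for its lattice length, and put $n=\sum|\nu|\geq n'$. If $\lambda$ is the function that is linear on the cones of the fan of $X$ and equals $1$ on the three primitive ray generators, then $-K_X\cdot C=\sum\lambda(\nu)$.

Call a branch \emph{exceptional} if $\nu$ is the primitive generator of the ray of one of the curves $R_j$. There are at most $\ell\leq 3$ such branches. For any other branch, write $\nu=iu+i'u'$ with $i,i'\geq 0$, where $u,u'$ generate a cone of the fan of $\tX$. The branch meets the corresponding two boundary curves with multiplicities $i$ and $i'$. By (b), the multiplicities on the curves $R_j$ add up to at most $1$. So we may assume that $u$ generates a ray of the fan of $X$ and that $i\geq 1$. Then $\lambda(\nu)\geq i\geq|\nu|$. It follows that
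\begin{equation}\label{eq-degree}
-K_X\cdot C\geq n-3,
\end{equation}
and that $-K_X\cdot C\geq 1$ unless all branches are exceptional.

Next we show that $m\leq 2n$. We use the logarithmic Bogomolov--Miyaoka--Yau inequality \cite{Miyaoka} (see also \cite{Langer}): if $\Theta$ is a reduced simple normal crossing divisor on a smooth projective surface $Y$ and $K_Y+\Theta$ is effective, then
\[ (K_Y+\Theta)^2\leq 3\,\chi_{\mathrm{top}}(Y\setminus\Theta). \]
Choose a smooth toric surface over $\tX$ on which the strict transform of $C$ misses the fixed points, and blow it up at $p_1$. On the resulting surface let $B$ be the toric boundary and $\Gamma_0\cong\PP^1$ the strict transform of $\Gamma$. Then $K+B\sim E_1$ and $B\cdot\Gamma_0=n$. Adjunction gives
\begin{equation}\label{eq-square}
\Gamma_0^2=n-m-2,\qquad (K+B+\Gamma_0)^2=(E_1+\Gamma_0)^2=m+n-3.
\end{equation}
To obtain simple normal crossings, a tangency of order $t\geq 2$ between $\Gamma_0$ and $B$ must be blown up $t$ times: once at a double point of the reduced total transform, and then $t-1$ times at a triple point. This lowers the square of the log canonical class by $t-1$. The resulting pair $(Y,\Theta)$ thus has $(K_Y+\Theta)^2=m+n'-3$. The invariant $2$-form of $T$ is a section of $K_Y+\Theta$. The complement of $\Theta$ is the blowup of $T$ at a point, minus a projective line with $n'$ punctures, so its Euler characteristic is $1-(2-n')=n'-1$. Hence $m+n'-3\leq 3(n'-1)$, that is, $m\leq 2n'\leq 2n$.

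If $n\geq 4$, then \eqref{eq-degree} gives $-K_X\cdot C\geq n/4\geq m/8$, and $v>1/64$ by \eqref{eq-v}. So $n\leq 3$ and $m\leq 6$. If some branch were not exceptional, \eqref{eq-v} would give $v>1/36$. So all branches are exceptional. Then $n=n'=\ell$, the curve $\Gamma$ already misses the fixed points of $\tX$, and $N=m+2-n$ by \eqref{eq-square}. The vectors $\nu$ are primitive and add up to zero, so $n$ is $2$ or $3$.

Suppose $n=3$. Then (c) gives $m\geq 3$. Three primitive vectors with sum zero are not collinear. Hence the normalization map $\PP^1\setminus\{0,1,\infty\}\to C\cap T$ is the embedding $\tau\mapsto(\tau,1-\tau)$ followed by an isogeny of tori and a translation. This map is an immersion, and points with the same image have the same values of $|\tau|$ and $|1-\tau|$. At most two points share these values, so $m\leq 2$, a contradiction.

Therefore $n=2$. Then $C\cap T$ is a translate of a subtorus, and $m=1$. The two vectors $\pm\nu$ lie in the interiors of cones of the fan of $X$, so all three variables occur in the irreducible binomial defining $C$. After reordering $a,b,c$, its exponents form a relation, of width $w=C^2<1$. \qed

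\section{Toric surfaces and smooth surfaces}

\subsection{Proof of Theorems~\ref{thm-wpp} and~\ref{thm-other}(1)}
Let $X$, $\Delta$ and $v$ be as in Theorem~\ref{thm-other}(1). For $X=\PP(a,b,c)$ this $v$ equals $K_X^2=(a+b+c)^2/abc$.

Suppose $r<v$. The space $H^0(X,-nK_X)$ has dimension $vn^2/2+O(n)$, while vanishing to order $n$ at $r$ smooth points imposes at most $rn(n+1)/2$ conditions. So the anticanonical class of $\Bl_rX$ is big. The anticanonical class of its minimal resolution is the pullback plus an effective $\QQ$-divisor, so it is also big. By \cite{TVV} the resolution has a finitely generated Cox ring, and hence so does $\Bl_rX$.

For the converse, let $X_\Delta$ be the toric surface of the normal fan of $\Delta$. Its rays are among those of $X$, so there is a birational toric morphism $X\to X_\Delta$. The polygon of $-K_{X_\Delta}$ is $\Delta$, so $X_\Delta$ is a log del Pezzo surface of degree $v$. If $\Bl_rX$ has a finitely generated Cox ring, then so does its image $\Bl_rX_\Delta$, and Theorem~\ref{thm-dp} gives $r<v+5$.

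The surface $\PP(a,b,c)$ has at most three singular points. If $r\geq 3$ and $\Bl_r\PP(a,b,c)$ has a finitely generated Cox ring, Theorem~\ref{thm-dp} therefore gives $v>(r-2)^2/(r-1)$. This implies both $r<v+3$ and $v>1/2$. \qed

\subsection{Proof of Theorem~\ref{thm-other}(2)}
Apply the construction of Section~\ref{sec-dp} with $s=1$ and any ample $A$. If $D^2=0$, then $S$ is fibered in rational curves. If $D^2>0$, then by (a) the image of $\Gamma$ is a rational curve through the very general point $p_1$. In both cases $X$ is uniruled. Since $H^1(X,\cO_X)=0$, it is rational. \qed

\end{document}
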